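\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bv}[1]{\mathbf{#1}}
\DeclareMathOperator{\EX}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Private Information Retrieval Over Gaussian MAC Without Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Private Information Retrieval (PIR) over a Gaussian Multiple Access Channel (MAC), $N$ non-colluding servers holding the same $M$ messages answer a user simultaneously, and none of them may learn which message is wanted. Shmuel and Cohen proved that the Compute and Forward (CF) rate of two groups of servers is an achievable PIR rate, with and without fading. Their proof rests on the CF coding theorem, and through it on the existence of good nested lattices.

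This work gives a short, self-contained proof of their theorem that uses no algebraic code. The user draws one i.i.d.\ Gaussian codebook and sends each server a table of possible answers. Each table, viewed alone, is exactly white noise, so privacy is perfect. The error analysis needs only the law of large numbers and a first and a second moment, and the CF rate appears as a difference of two mutual informations. The same argument comes within $1$ bit of the channel capacity without privacy whenever no channel gain exceeds the sum of the others in magnitude.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{user} who downloads a file may wish to hide his choice from the very servers that store it. This is the PIR problem of Chor \emph{et al.} \cite{chor}. In its information theoretic version, the messages are long and only the download is counted. Sun and Jafar \cite{sunjafar} found the capacity for noiseless orthogonal links. Banawan and Ulukus \cite{banawan} then showed that when the answers are mixed by a MAC, it can be strictly better to design retrieval and channel coding together.

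The Gaussian MAC was treated by Shmuel and Cohen \cite{sc}. They split the servers into two groups with combined gains $\tilde{\bv h}=(\tilde h_1,\tilde h_2)$, and showed that for every integer vector $\bv a=(a_1,a_2)$ with non-zero entries the user can retrieve privately at rate
\begin{equation}\label{eq-rate}
R_{PIR}^J=\frac12\log^+\left(\frac{1+P\|\tilde{\bv h}\|^2}{\|\bv a\|^2+P(a_1\tilde h_2-a_2\tilde h_1)^2}\right),
\end{equation}
where $P$ is the power of each server. Their rates without fading are special cases.\footnote{We follow the statements and numbering of the arXiv version of \cite{sc}. The journal version stated larger rates, and the correction \cite{corr} replaced them with the ones proved here.} Elimelech and Cohen \cite{ec} later gave a lattice scheme which balances the two gains, and whose gap from the capacity without privacy is $1+O(1/N)$ bits under fading.

The proofs of \eqref{eq-rate} in \cite{sc,corr} have two layers. The scheme of \cite{chor} expresses the desired message as a sum of two answers, and the CF theorem of Nazer and Gastpar \cite{ng} delivers that sum over the channel. Almost all of the work lies in the second layer, which builds on the nested lattices of Erez and Zamir \cite{ez}. Ordentlich and Erez \cite{oe} simplified the construction of such lattices. Alternatively, the CF rate can be derived from nested linear codes by joint typicality, followed by a passage from discrete to Gaussian inputs \cite{lim,pastore}. Each of these routes needs an ensemble of algebraic codes that is good for both shaping and decoding.

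\subsection{Main Contributions}
We prove \eqref{eq-rate} with neither layer. CF needs algebra because its transmitters pick their codewords separately, and their combination must still be a codeword. In PIR, one party writes all the queries. The user can therefore pick the combination first, from an unstructured codebook, and split it among the servers afterwards. He does not know the messages, so he does this for every value they might take, and each server looks up the relevant entry.

This yields the rate $I(U;Y)-\max_k I(U;X_k)$ for jointly Gaussian variables $U,X_1,\dots,X_N$, where $X_k$ is the input of server $k$ and $Y$ is the output (Theorem \ref{the-general}). One choice of these variables gives \eqref{eq-rate} (Theorem \ref{the-main}). These two proofs are the entire argument, and they invoke no coding theorem. Privacy is exact, the power constraint holds for every transmission, and $M$ is arbitrary.

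The ingredients are classical. The binned codebook and the form of the rate come from the wiretap channel \cite{wyner,ck} and its compound version \cite{liang}, with each server acting as an eavesdropper. Zou \emph{et al.} \cite{zou} used compound wiretap codes in a similar way for secret sharing. Our two estimates are Shannon's threshold decoding bound \cite{shannon} and the soft covering bound \cite{wynerci,hv,cuff}, both proved below. Exact privacy comes from the standard maximal coupling, and splitting a function entry by entry is the trivial form of function secret sharing \cite{bgi}. Our contribution is to combine these into a PIR scheme and to observe that it attains \eqref{eq-rate}.

The price is in the queries. Those of \cite{sc} have $M$ entries, whereas our tables are exponentially large. The model places no limit on the queries, but we show separately that the upload can be made negligible compared with the message length. We do not match the query length of \cite{sc}, and we make no claim of computational efficiency.

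\subsection{Paper Outline}
Section \ref{sec-model} recalls the model. Section \ref{sec-scheme} constructs and analyzes the scheme. Section \ref{sec-rates} deduces the theorem of \cite{sc}, and then discusses the gap from capacity and the upload cost.

\section{System Model and Problem Statement}\label{sec-model}

\subsection{Notational Conventions}
Vectors are in boldface, $\|\cdot\|$ is the Euclidean norm, and $\|\bv h\|_1=\sum_k|h_k|$. Logarithms are binary, $x^+=\max\{x,0\}$ and $\log^+x=(\log x)^+$. A superscript $n$ on a random variable denotes $n$ i.i.d.\ copies.

\subsection{System Model}
We use the model of \cite{sc}. Each of $N$ servers stores $W_1^M=(W_1,\dots,W_M)$, which are independent and uniform on $\F_p^L$. The prime $p$ is arbitrary, since the field structure is never used. The user wants $W_\theta$, where $\theta$ is uniform on $\{1,\dots,M\}$ and independent of the messages. Without seeing the messages, he sends a query $Q_k$ to server $k$. The server transmits $\bv x_k\in\R^n$, a deterministic function of $(Q_k,W_1^M)$ with $\|\bv x_k\|^2\le nP$. The user receives
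\begin{equation*}
\bv y=\sum_{k=1}^N h_k\bv x_k+\bv z,\qquad \bv z\sim\cN(0,\bv I_n),
\end{equation*}
and forms an estimate $\widehat W_\theta$. The real gains $\bv h=(h_1,\dots,h_N)$ are constant during the transmission and known to the user. Without fading, they all equal $1$. Privacy means that
\begin{equation}\label{eq-privacy}
I(\theta;Q_k,\bv x_k,W_1^M)=0\quad\text{for every }k.
\end{equation}
We fix $\bv h$ throughout. Our servers never use it, and \eqref{eq-privacy} will hold for each $\bv h$, so revealing the gains to them does no harm.

\subsection{Performance Metric}
The rate of a scheme is $(L\log p)/n$ bits per channel use, and its error probability is $P_e=\Pr(\widehat W_\theta\ne W_\theta)$. A rate $R$ is achievable if there are schemes satisfying \eqref{eq-privacy} whose rates tend to $R$ and whose error probabilities tend to $0$ as $L\to\infty$. A limit of achievable rates is achievable, by a diagonal argument, and the rate $0$ is trivial.

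\subsection{Likelihood Ratios}
Let $(U,V)$ be a Gaussian pair with positive variances and correlation coefficient $|\rho|<1$. Then
\begin{equation}\label{eq-mi}
I(U;V)=-\tfrac12\log(1-\rho^2).
\end{equation}
Define the likelihood ratio $\lambda_V(\bv u,\bv v)=f_{V^n|U^n}(\bv v|\bv u)/f_{V^n}(\bv v)$. Its logarithm at $(U^n,V^n)$ is a sum of $n$ i.i.d.\ integrable terms with mean $I(U;V)$. Hence, by the law of large numbers,
\begin{equation}\label{eq-lln}
\tfrac1n\log\lambda_V(U^n,V^n)\to I(U;V)\quad\text{in probability}.
\end{equation}
Also, directly from the definition,
\begin{equation}\label{eq-mean}
\EX\left[\lambda_V(U^n,\bv v)\right]=1\quad\text{for every fixed }\bv v.
\end{equation}

\section{A Joint PIR Scheme for the AWGN MAC}\label{sec-scheme}

The scheme is the same with and without fading, so we present it for general gains.

\begin{theorem}\label{the-general}
\textit{Let $U,X_1,\dots,X_N$ be zero-mean and jointly Gaussian. Suppose that, for every $k$, $\Var X_k<P$ and the pair $(U,X_k)$ has a non-singular covariance matrix. Let $Y=\sum_k h_kX_k+Z$, where $Z\sim\cN(0,1)$ is independent of these variables. Then the PIR rate
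\begin{equation*}
\Big(I(U;Y)-\max_k I(U;X_k)\Big)^+
\end{equation*}
is achievable.}
\end{theorem}

The first term is the rate of a codebook that the user can decode. The second is the part of this rate spent on hiding the message from each single server. Only the pairs $(U,X_k)$ and $(U,Y)$ need densities, so several servers may share the same $X_k$.

\begin{IEEEproof}
Put $J=\max_kI(U;X_k)$. It suffices to achieve every $R>0$ of the form $R=I(U;Y)-J-4\delta$ with $\delta>0$. Let $n=\lceil (L\log p)/R\rceil$ and
\begin{equation*}
\gamma=2^{n(I(U;Y)-\delta)},\qquad \tau=2^{n(J+\delta)},\qquad B=\left\lceil 2^{n(J+2\delta)}\right\rceil .
\end{equation*}
Then $p^LB/\gamma\le 2^{1-n\delta}$ and $\tau/B\le2^{-n\delta}$. By \eqref{eq-lln} and the law of large numbers, each of the events
\begin{equation}\label{eq-events}
\lambda_Y(U^n,Y^n)\le\gamma,\qquad \lambda_{X_k}(U^n,X_k^n)>\tau,\qquad \|X_k^n\|^2>nP
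\end{equation}
has probability at most $\eta_n$, for some $\eta_n\to0$. Write $\varphi_k$ for the density of $X_k^n$.

\emph{Queries and answers.} The user draws a codebook $\cC$ of independent copies $\bv u(v,b)$ of $U^n$, for $v\in\F_p^L$ and $1\le b\le B$. Suppose $\theta=i$. For every possible content $w=(w_1,\dots,w_M)$ of the servers, he sets $v=w_i$ and performs two steps with fresh randomness.
\begin{enumerate}
\item He picks $b$ uniformly, and draws $(\tilde{\bv x}_1,\dots,\tilde{\bv x}_N)$ from the conditional law of $(X_1^n,\dots,X_N^n)$ given $U^n=\bv u(v,b)$. Given $\cC$, the vector $\tilde{\bv x}_k$ has density
\begin{equation*}
g_k(\bv x)=\varphi_k(\bv x)\cdot\frac1B\sum_{b'=1}^B\lambda_{X_k}(\bv u(v,b'),\bv x).
\end{equation*}
\item For each $k$, he keeps $\tilde{\bv x}_k$ with probability $\min\{1,\varphi_k(\tilde{\bv x}_k)/g_k(\tilde{\bv x}_k)\}$. Otherwise he replaces it with a sample from the density proportional to $(\varphi_k-g_k)^+$. Call the result $\bv q_k(w)$.
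\end{enumerate}
The query $Q_k$ is the table $(\bv q_k(w))_w$. Server $k$ transmits the entry $\bv q_k(W_1^M)$ if its squared norm is at most $nP$, and transmits $\bv 0$ otherwise.

\emph{Privacy.} Given $\cC$, the probability of a replacement in Step 2 is
\begin{equation}\label{eq-replace}
1-\int\min\{g_k,\varphi_k\}=\int(\varphi_k-g_k)^+ .
\end{equation}
Therefore $\bv q_k(w)$ has density $\min\{g_k,\varphi_k\}+(\varphi_k-g_k)^+=\varphi_k$. Thus, whatever $\theta$ and $\cC$ are, the entries of $Q_k$ are i.i.d.\ with density $\varphi_k$. It follows that $\theta$, $Q_k$ and $W_1^M$ are mutually independent. Since $\bv x_k$ is a function of the last two, \eqref{eq-privacy} holds.

\emph{Decoding.} The user outputs the unique $v'$ such that $\lambda_Y(\bv u(v',b'),\bv y)>\gamma$ for some $b'$. If there is no such unique $v'$, he outputs an arbitrary message.

Condition on $\theta=i$ and $W_1^M=w$, and let $v=w_i$. Only the entries at $w$ are transmitted, so from now on $b$, $\tilde{\bv x}_k$ and $g_k$ refer to this $w$. Probabilities are averaged over $\cC$.

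First suppose that the decoder is given $\tilde{\bv y}=\sum_kh_k\tilde{\bv x}_k+\bv z$. The pair $(\bv u(v,b),\tilde{\bv y})$ has the law of $(U^n,Y^n)$, so the chosen codeword fails the test with probability at most $\eta_n$. A codeword $\bv u(v',b')$ with $v'\ne v$ is independent of $\tilde{\bv y}$. By \eqref{eq-mean} and Markov's inequality, it passes with probability at most $1/\gamma$. Hence decoding from $\tilde{\bv y}$ fails with probability at most $\eta_n+p^LB/\gamma$.

Now $\bv y=\tilde{\bv y}$ unless, for some $k$, either $\|\bv q_k(w)\|^2>nP$ or $\tilde{\bv x}_k$ was replaced. For each $k$, the first event has probability at most $\eta_n$. It remains to bound the second.

\emph{Replacements are rare.} Let $\bv x\sim\varphi_k$ be independent of $\cC$, and put $\lambda_{j}=\lambda_{X_k}(\bv u(v,j),\bv x)$ for $1\le j\le B$. Given $\bv x$, these are i.i.d., with mean $1$ by \eqref{eq-mean}. Define
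\begin{equation*}
S=\frac1B\sum_{j=1}^B\lambda_{j}\mathbf 1\{\lambda_{j}\le\tau\},\qquad m=\EX[S\,|\,\bv x]\le1 .
\end{equation*}
Each summand has conditional second moment at most $\tau\EX[\lambda_j|\bv x]=\tau$, so $\Var(S\,|\,\bv x)\le\tau/B$. The factor $\lambda_j$ turns the product law of $(\bv u(v,j),\bv x)$ into the joint law of $(U^n,X_k^n)$, so
\begin{equation*}
\EX [m]=\Pr\left(\lambda_{X_k}(U^n,X_k^n)\le\tau\right)\ge1-\eta_n .
\end{equation*}
Consequently,
\begin{equation*}
\Pr(\tilde{\bv x}_k\text{ is replaced})
\overset{(a)}{=}\EX\bigg[\Big(1-\frac1B\sum_{j}\lambda_{j}\Big)^+\bigg]
\overset{(b)}{\le}\EX[1-m]+\EX|m-S|
\overset{(c)}{\le}\eta_n+\sqrt{\tau/B}.
\end{equation*}
Here $(a)$ is \eqref{eq-replace} averaged over $\cC$, $(b)$ uses $S\le\frac1B\sum_j\lambda_j$ and $m\le1$, and $(c)$ is the Cauchy--Schwarz inequality.

Adding up, for every $i$ and $w$ the error probability is at most
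\begin{equation}\label{eq-error}
(2N+1)\eta_n+2^{1-n\delta}+N2^{-n\delta/2},
\end{equation}
which tends to $0$.
\end{IEEEproof}

\section{PIR Rates for the Block-Fading AWGN-MAC}\label{sec-rates}

We now obtain the main result of \cite{sc} by choosing the Gaussian variables.

\begin{theorem}[{\cite[Theorem 5]{sc}}]\label{the-main}
\textit{Let $\cS_1,\cS_2\subseteq\{1,\dots,N\}$ be disjoint and non-empty, and put $\tilde h_j=\sum_{k\in\cS_j}h_k$. For every $\bv a\in\Z^2$ with non-zero entries, the rate $R_{PIR}^J$ in \eqref{eq-rate} is achievable.}
\end{theorem}

\begin{IEEEproof}
Servers outside $\cS_1\cup\cS_2$ receive an empty query and stay silent. We apply Theorem \ref{the-general} to the others. Fix $0<P'<P$, let $G_1,G_2$ be independent $\cN(0,P')$ variables, and take
\begin{equation*}
U=a_1G_1+a_2G_2,\qquad X_k=G_j\ \text{ for }k\in\cS_j .
\end{equation*}
The squared correlation of $U$ and $G_j$ is $a_j^2/\|\bv a\|^2<1$. Since $|a_1|,|a_2|\ge1$, \eqref{eq-mi} gives
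\begin{equation*}
\max_kI(U;X_k)=\frac12\log\frac{\|\bv a\|^2}{\min\{a_1^2,a_2^2\}}\le\frac12\log\|\bv a\|^2 .
\end{equation*}
The output is $Y=\tilde h_1G_1+\tilde h_2G_2+Z$, and its squared correlation with $U$ is
\begin{equation*}
\frac{P'(\bv a^T\tilde{\bv h})^2}{\|\bv a\|^2(1+P'\|\tilde{\bv h}\|^2)} .
\end{equation*}
Using \eqref{eq-mi} and the identity $\|\bv a\|^2\|\tilde{\bv h}\|^2-(\bv a^T\tilde{\bv h})^2=(a_1\tilde h_2-a_2\tilde h_1)^2$, we get
\begin{equation*}
I(U;Y)=\frac12\log\frac{\|\bv a\|^2\,(1+P'\|\tilde{\bv h}\|^2)}{\|\bv a\|^2+P'(a_1\tilde h_2-a_2\tilde h_1)^2}.
\end{equation*}
Subtracting and letting $P'\uparrow P$ gives \eqref{eq-rate}.
\end{IEEEproof}

\begin{corollary}[{\cite[Theorems 3 and 4]{sc}}]\label{cor-nonfading}
\textit{Without fading, $N\ge2$ servers achieve the PIR rate $\frac12\log^+\left(\frac12+\lfloor N/2\rfloor^2P\right)$.}
\end{corollary}

\begin{IEEEproof}
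Take $|\cS_1|=|\cS_2|=\lfloor N/2\rfloor$ and $\bv a=(1,1)$ in Theorem \ref{the-main}.
\end{IEEEproof}

\begin{remark}[Real coefficients]
The proof of Theorem \ref{the-main} works for every real $\bv a$ with $|a_1|,|a_2|\ge1$. In lattice schemes, a similar freedom is obtained by scaling the transmitters' lattices differently \cite{zg}.
\end{remark}

The proof of the theorem of \cite{sc} is now complete. The next two subsections are supplements, and nothing above depends on them.

\subsection{Gap From Channel Capacity}
The benchmark in \cite{sc} is the capacity $C_{SR}^{MISO}=\frac12\log(1+P\|\bv h\|_1^2)$ of fully cooperating servers with no privacy constraint. Approaching it through \eqref{eq-rate} requires a well balanced partition of the servers. Theorem \ref{the-general} avoids this search, since it is not limited to two groups.

\begin{corollary}\label{cor-gap}
\textit{If $|h_k|\le\frac12\|\bv h\|_1$ for every $k$, then the PIR rate $\frac12\log^+\left(\frac12+\frac14P\|\bv h\|_1^2\right)$ is achievable. This is within $1$ bit of $C_{SR}^{MISO}$.}
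\end{corollary}

\begin{IEEEproof}
Let $t$ be the first index with $\sum_{k\le t}|h_k|\ge\frac12\|\bv h\|_1$. The three numbers $\sum_{k<t}|h_k|$, $|h_t|$ and $\sum_{k>t}|h_k|$ are each at most half of their sum, so they are the sides of a possibly degenerate triangle. The directions of the sides give unit vectors $\bv d_k\in\R^2$ with $\sum_k|h_k|\bv d_k=\bv 0$.

Let $U\sim\cN(0,1)$ and $\bv G\sim\cN(0,\bv I_2)$ be independent. Choose $s_k\in\{-1,1\}$ with $s_kh_k=|h_k|$, and for $0<P'<P$ take
\begin{equation*}
X_k=s_k\sqrt{P'/2}\,\left(U+\bv d_k^T\bv G\right).
\end{equation*}
Then $\Var X_k=P'$ and $I(U;X_k)=\frac12$. The terms in $\bv G$ cancel in the channel, leaving $Y=\sqrt{P'/2}\,\|\bv h\|_1U+Z$. Thus $I(U;Y)=\frac12\log(1+\frac12P'\|\bv h\|_1^2)$, and Theorem \ref{the-general} gives the rate as $P'\uparrow P$. The gap follows from $1+x<4(\frac12+\frac x4)$.
\end{IEEEproof}

Without fading, the condition holds for every $N\ge2$. So $\lfloor N/2\rfloor$ may be replaced with $N/2$ in Corollary \ref{cor-nonfading}, and the $2$ bit gap of \cite{sc,corr} for odd $N$ becomes $1$ bit.

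\subsection{Upload Cost}
The usual reason for ignoring the upload is that it is small compared with a long message. This can be arranged here too, by using one table many times.

\begin{lemma}\label{lem-upload}
\textit{For fixed $p,M,P$ and $\bv h$, all the rates above are achievable with queries of $o(L)$ bits.}
\end{lemma}

\begin{IEEEproof}
Start with the scheme of Theorem \ref{the-general} for messages of length $\ell$, with block length $n$. The user himself sets the table entries that violate the power constraint to $\bv 0$, and rounds all coordinates toward zero to multiples of $1/n$. The new query is a function of the old one, so privacy is kept, and it has a finite length of $D_\ell$ bits. Rounding shifts the received vector by a distance of at most $\|\bv h\|_1/\sqrt n$. Shifting a standard Gaussian vector by a distance $d$ changes the probability of any event by at most $d$. By \eqref{eq-error}, the error probability is therefore at most some $\epsilon=\epsilon_\ell\to0$, for every index and every content of the servers.

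Now let the messages have length $L$, take $\ell$ large, and put $T=\lceil L/((1-2\sqrt\epsilon)\ell-1)\rceil$. Over the alphabet $\F_p^\ell$, a Hamming ball of length $T$ and radius $2\sqrt\epsilon\,T$ has at most $2^Tp^{2\sqrt\epsilon\,\ell T}$ points. Greedy selection thus gives a code of length $T$ with at least $p^L$ words and minimum distance above $2\sqrt\epsilon\,T$.

Every server encodes all $M$ messages with this code. In block $t=1,\dots,T$, it transmits the table entry indexed by the $t$th symbols of the $M$ codewords. The query is unchanged, so privacy still holds. Each block is decoded wrongly with probability at most $\epsilon$. By Markov's inequality, with probability at least $1-\sqrt\epsilon$ no more than $\sqrt\epsilon\,T$ blocks are wrong, and then the outer code recovers the message.

Finally, let $\ell\to\infty$ so slowly that $\ell+D_\ell=o(L)$. The error probability vanishes, and the rate $(L\log p)/(nT)$ has the same limit as $(\ell\log p)/n$.
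\end{IEEEproof}

\section{Conclusion}
The PIR rates of Shmuel and Cohen follow from one random coding argument and one covariance computation. Algebraic structure is unnecessary because the queries let the user correlate the channel inputs. For the same reason, the argument does not reprove the CF theorem, whose transmitters hold independent messages. We do not know whether Theorem \ref{the-general} holds in general with queries as short as those of \cite{sc}.

\begin{thebibliography}{99}

\bibitem{chor} B.~Chor, O.~Goldreich, E.~Kushilevitz, and M.~Sudan, ``Private information retrieval,'' in \emph{Proc. IEEE FOCS}, 1995, pp. 41--50.

\bibitem{sunjafar} H.~Sun and S.~A. Jafar, ``The capacity of private information retrieval,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~7, pp. 4075--4088, 2017.

\bibitem{banawan} K.~Banawan and S.~Ulukus, ``Noisy private information retrieval: On separability of channel coding and information retrieval,'' \emph{IEEE Trans. Inf. Theory}, 2019, arXiv:1807.05997.

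\bibitem{sc} O.~Shmuel and A.~Cohen, ``Private information retrieval over Gaussian MAC,'' arXiv:2001.03753, 2020; journal version in \emph{IEEE Trans. Inf. Theory}, 2021.

\bibitem{corr} O.~Elimelech, O.~Shmuel, and A.~Cohen, ``Correction to `Private information retrieval over Gaussian MAC','' arXiv:2401.15910, 2024.

\bibitem{ec} O.~Elimelech and A.~Cohen, ``On PIR and SPIR over Gaussian MAC,'' arXiv:2401.15912, 2024.

\bibitem{ng} B.~Nazer and M.~Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~10, pp. 6463--6486, 2011.

\bibitem{ez} U.~Erez and R.~Zamir, ``Achieving $\frac12\log(1+\mathrm{SNR})$ on the AWGN channel with lattice encoding and decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~10, pp. 2293--2314, 2004.

\bibitem{oe} O.~Ordentlich and U.~Erez, ``A simple proof for the existence of `good' pairs of nested lattices,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~8, pp. 4439--4453, 2016.

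\bibitem{lim} S.~H. Lim, C.~Feng, A.~Pastore, B.~Nazer, and M.~Gastpar, ``A joint typicality approach to compute-forward,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~12, pp. 7657--7685, 2018.

\bibitem{pastore} A.~Pastore, S.~H. Lim, C.~Feng, B.~Nazer, and M.~Gastpar, ``A unified discretization approach to compute-forward: From discrete to continuous inputs,'' arXiv:2110.00132, 2021.

\bibitem{wyner} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, no.~8, pp. 1355--1387, 1975.

\bibitem{ck} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, pp. 339--348, 1978.

\bibitem{liang} Y.~Liang, G.~Kramer, H.~V. Poor, and S.~Shamai, ``Compound wiretap channels,'' \emph{EURASIP J. Wireless Commun. Netw.}, 2009.

\bibitem{zou} S.~Zou, Y.~Liang, L.~Lai, and S.~Shamai, ``An information theoretic approach to secret sharing,'' arXiv:1404.6474, 2014.

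\bibitem{shannon} C.~E. Shannon, ``Certain results in coding theory for noisy channels,'' \emph{Information and Control}, vol.~1, no.~1, pp. 6--25, 1957.

\bibitem{wynerci} A.~D. Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, pp. 163--179, 1975.

\bibitem{hv} T.~S. Han and S.~Verd\'u, ``Approximation theory of output statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, pp. 752--772, 1993.

\bibitem{cuff} P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, pp. 7071--7096, 2013.

\bibitem{bgi} E.~Boyle, N.~Gilboa, and Y.~Ishai, ``Function secret sharing,'' in \emph{Proc. EUROCRYPT}, 2015, pp. 337--367.

\bibitem{zg} J.~Zhu and M.~Gastpar, ``Gaussian multiple access via compute-and-forward,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~5, pp. 2678--2695, 2017.

\end{thebibliography}
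\end{document}
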